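\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\k{\mathbf{k}}
\def\one{\mathbf{1}}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Irr{\mathrm{Irr}}
\def\Id{\mathrm{Id}}
\def\Vec{\mathrm{Vec}}
\def\ad{\mathrm{ad}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}

\begin{document}

\title{Twisted Deligne products and half-braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Nikshych and Ostrik proved that a twisted Deligne product of
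semisimple tensor categories $\C,\D$ is the ordinary one when $\C$ has
trivial universal grading group and, in addition, either $\D$ has
trivial universal grading group or $\Id_\C$ has a single tensor
structure up to isomorphism. We give a short proof covering both cases
at once. It rests on one observation: when the universal grading of
$\C$ is trivial, all morphisms of $\D$ commute with half-braidings
along $\C$. In the Appendix the same observation shows that the adjoint
subcategories of the factors always generate an ordinary Deligne
product.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\k$ of any characteristic. All tensor
categories below are semisimple and defined over $\k$, in the sense of
\cite[Definition 4.1.1]{EGNO}. They may have infinitely many simple
objects. A tensor category $\E$ with tensor subcategories $\C,\D$ is an
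{\it exact factorization} $\E=\C\bullet\D$ if
$X\boxtimes Y\mapsto X\otimes Y$ is an equivalence of abelian categories
$\C\boxtimes\D\to\E$ (\cite{G}). Following \cite{ENO}, we call it a
{\it twisted Deligne product} if also
$$
Y\otimes X\cong X\otimes Y\quad\text{for all }X\in\C,\ Y\in\D.
$$
These isomorphisms are not required to be natural or coherent. Call a
twisted Deligne product {\it ordinary} if there is a tensor equivalence
$\C\boxtimes\D\to\E$ whose restrictions to $\C$ and $\D$ are isomorphic,
as tensor functors, to the given inclusions.

\begin{example}
For groups $G,H$, the twisted Deligne products of $\Vec_G$ and $\Vec_H$
are the categories $\Vec_{G\times H}^\omega$ with $\omega$ trivial on
$G$ and on $H$. If $\omega$ is not a coboundary, the product is not
ordinary.
\end{example}

Write $U_\C$ for the universal grading group of $\C$, and $\Aut_1(\C)$
for the group formed by the tensor structures on $\Id_\C$, taken up to
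isomorphism. Our purpose is to give a simpler proof of the main theorem
of \cite{ENO}.

\begin{theorem}[{\cite[Theorem 1.2]{ENO}}]\label{maint}
A twisted Deligne product $\C\bullet\D$ is ordinary in each of the
following cases:

(i) $U_\C=U_\D=1$;

(ii) $U_\C=\Aut_1(\C)=1$, or $U_\D=\Aut_1(\D)=1$.
\end{theorem}

Both parts follow from one criterion (Theorem \ref{crit}): if $U_\C=1$,
then the product determines a homomorphism $\phi:U_\D\to\Aut_1(\C)$, and
it is ordinary exactly when $\phi$ is trivial.

Theorem \ref{maint} is the starting point for the description of exact
factorizations of fusion categories as iterated graded extensions, see
\cite{MPP} and \cite[Section 1]{ENO}. It is applied in \cite{HL} to
categories generated by Fibonacci objects. The only earlier proof we
know is the original one. It attaches an autoequivalence $\phi_Y$ of
$\C$ to each simple $Y\in\D$ and an autoequivalence $\psi_X$ of $\D$ to
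each simple $X\in\C$. It then shows that these two families determine
$\E$, studies them through relative tensor products of bimodule
categories, twisted Drinfeld centers and projective representations,
proves an identity linking them, and compares two products with the same
invariants (\cite{ENO}, Lemma 2.4, Corollary 3.2 and Propositions 3.1,
3.3, 3.5, 3.10).

We keep the family $\phi_Y$ and replace the other steps by
Lemma \ref{key}, which says that for $U_\C=1$ the isomorphisms moving an
object $Y\in\D$ past $\C$ are automatically natural in $Y$. Applied to
idempotents, it shows that $\phi$ is a homomorphism. Applied to identity
morphisms, it shows that half-braidings are unique, and uniqueness gives
the second hexagon axiom with no computation. So the family $\psi_X$
never appears, and there are no two families to reconcile.

Several ingredients come from earlier work. The invariant $\phi$ and its
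multiplicativity are due to \cite[Subsection 3.1, Proposition 3.3]{ENO},
and our criterion is implicit in the proof of \cite[Theorem 3.15]{ENO}.
Lemma \ref{key} is a variant, for arbitrary objects of $\D$, of the fact
that half-braidings on multiples of $\one$ are representations of $U_\C$;
see \cite[Lemma 2.4]{ENO}, and \cite{GN}, \cite[Subsection 5.3]{MS} for
the one-dimensional case. Lemma \ref{commute} is the usual universal
property of the Deligne product, cf.\ \cite[Proposition A.5]{DRR}. We
prove all of these in the form we need. Our contribution is to make
Lemma \ref{key} carry the whole argument.

Section 2 fixes notation and recalls two standard lemmas. Section 3
contains the proof of Theorem \ref{maint}. The Appendix, on which that
proof does not depend, extends part (i) to a statement about arbitrary
twisted Deligne products.

\section{Preliminaries}

\subsection{The universal grading group}

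Let $\Irr(\C)$ be the set of isomorphism classes of simple objects of
$\C$. Two of them are said to have the same degree if they both occur in
some product $X_1\otimes\cdots\otimes X_n$ of simple objects. The
degrees form the group $U_\C$, in which $\deg X\cdot\deg X'=\deg Z$ for
any simple $Z\subset X\otimes X'$ (\cite{GN}, \cite[Subsection 4.14]{EGNO},
\cite[Subsection 2.1]{ENO}). The simple objects of degree $1$ span the
{\it adjoint subcategory} $\C_\ad$. Thus $U_\C=1$ means that
$\C_\ad=\C$.

\begin{lemma}\label{univ}
Let $d$ be a map from $\Irr(\C)$ to a group $G$ such that
$d(Z)=d(X)d(X')$ for $Z\subset X\otimes X'$. Then $d$ factors through a
homomorphism $U_\C\to G$.
\end{lemma}

\begin{proof}
By induction on $n$, the value of $d$ on any simple summand of
$X_1\otimes\cdots\otimes X_n$ is $d(X_1)\cdots d(X_n)$. So $d(X)$
depends only on $\deg X$, and the induced map is multiplicative.
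\end{proof}

\subsection{Tensor structures on the identity functor}

A tensor structure on $\Id_\C$ is a natural automorphism $J_{X,X'}$ of
$X\otimes X'$ such that, with associators suppressed,
\begin{equation}\label{cocycle}
J_{X\otimes X',X''}(J_{X,X'}\otimes 1)
=J_{X,X'\otimes X''}(1\otimes J_{X',X''})
\end{equation}
(\cite[Definition 2.4.1]{EGNO}). The tensor structures isomorphic to $J$
are
\begin{equation}\label{gauge}
J^u_{X,X'}=u_{X\otimes X'}\,J_{X,X'}\,(u_X\otimes u_{X'})^{-1},
\end{equation}
where $u$ runs over the natural automorphisms of $\Id_\C$. Composition
of tensor functors makes the set $\Aut_1(\C)$ of isomorphism classes
$[J]$ a group. Its product is $[J][J']=[J'J]$, and its unit is the class
of $J=1$.

\subsection{Commuting subcategories}

From now on $\E=\C\bullet\D$ is a twisted Deligne product. By Mac Lane's
theorem we may take $\E$ to be strict, and we write $XY$ for
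$X\otimes Y$. The letters $X,Z$ denote objects of $\C$, and $Y,W$ denote
objects of $\D$. Exactness of the factorization gives an isomorphism
\begin{equation}\label{hom}
\Hom(X,X')\otimes_\k\Hom(Y,Y')\xrightarrow{\ \sim\ }\Hom(XY,X'Y'),
\quad a\otimes f\mapsto a\otimes f.
\end{equation}
The simple objects of $\E$ are the products $XY\cong YX$ of simple
objects, without repetition. Hence $\E$ is also a twisted Deligne
product $\D\bullet\C$, and \eqref{hom} holds with the factors in the
opposite order.

\begin{lemma}\label{commute}
Suppose there are isomorphisms $\xi_{Y,X}:YX\to XY$, natural in $X\in\C$
and $Y\in\D$, which satisfy the hexagon axioms
\begin{align}
\xi_{Y,XX'}&=(1_X\otimes\xi_{Y,X'})(\xi_{Y,X}\otimes 1_{X'}),\label{hex1}\\
\xi_{YY',X}&=(\xi_{Y,X}\otimes 1_{Y'})(1_Y\otimes\xi_{Y',X}).\label{hex2}
\end{align}
Then $\E$ is ordinary.
\end{lemma}

\begin{proof}
Equip the equivalence $X\boxtimes Y\mapsto XY$ with the natural
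isomorphisms
$$
1\otimes\xi_{Y_1,X_2}\otimes 1:\ X_1Y_1X_2Y_2\to X_1X_2Y_1Y_2.
$$
The tensor functor axiom compares two maps out of $X_1Y_1X_2Y_2X_3Y_3$.
By \eqref{hex2}, one of them applies $\xi_{Y_1,X_2}$, $\xi_{Y_2,X_3}$,
$\xi_{Y_1,X_3}$ in this order. By \eqref{hex1}, the other does the same
with the first two steps exchanged. These two steps act on disjoint
factors, so the maps agree. Taking $X=X'=\one$ in \eqref{hex1} and
$Y=Y'=\one$ in \eqref{hex2} shows that $\xi_{Y,\one}$ and $\xi_{\one,X}$
are identities. So our tensor equivalence restricts to the inclusions of
$\C$ and $\D$.
\end{proof}

\section{Splitting a twisted Deligne product}

\subsection{Crossings and their types}

\begin{definition}
A {\it crossing} on an object $Y\in\D$ is an isomorphism $c_X:YX\to XY$,
natural in $X\in\C$. Put
$$
c^{(2)}_{X,X'}=(1_X\otimes c_{X'})(c_X\otimes 1_{X'}):\ YXX'\to XX'Y.
$$
Given a tensor structure $J$ on $\Id_\C$, we say that $c$ has
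{\it type $J$} if
\begin{equation}\label{type}
c_{XX'}=(J_{X,X'}\otimes 1_Y)\,c^{(2)}_{X,X'}
\quad\text{for all }X,X'\in\C.
\end{equation}
A crossing of type $1$ is called a {\it half-braiding}.
\end{definition}

\begin{lemma}\label{types}
(i) A simple object $Y\in\D$ admits crossings, and each of them has a
unique type. These types make up exactly one isomorphism class
$\phi(Y)\in\Aut_1(\C)$.

(ii) Let $c,c'$ be crossings of types $J,J'$ on arbitrary objects
$Y,Y'\in\D$. Then $b_X=(c_X\otimes 1_{Y'})(1_Y\otimes c'_X)$ is a
crossing of type $J'J$ on $YY'$.
\end{lemma}

\begin{proof}
(i) To get a crossing, choose an isomorphism $YX\to XY$ for each
$X\in\Irr(\C)$ and extend additively. Now let $c$ be any crossing on
$Y$. Since $Y$ is simple, \eqref{hom} shows that \eqref{type} holds for
a unique natural automorphism $J_{X,X'}$ of $XX'$. Expand $c_{XX'X''}$
by \eqref{type} in the two possible ways. Each expansion is the map
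moving $Y$ past $X,X',X''$ one at a time, followed by one side of
\eqref{cocycle} tensored with $1_Y$. So $J$ satisfies \eqref{cocycle}.
By \eqref{hom} again, the crossings on $Y$ are exactly the maps
$(u_X\otimes 1_Y)c_X$ with $u$ a natural automorphism of $\Id_\C$. The
type of this crossing is the structure $J^u$ of \eqref{gauge}.

(ii) We omit the subscripts $X,X'$ on $J,J'$ and on the two-step maps.
Using \eqref{type} for $c'$, naturality of $c$, and \eqref{type} for
$c$, we get
\begin{align*}
b_{XX'}
&=(c_{XX'}\otimes 1_{Y'})(1_Y\otimes J'\otimes 1_{Y'})(1_Y\otimes c'^{(2)})\\
&=(J'\otimes 1_{YY'})(c_{XX'}\otimes 1_{Y'})(1_Y\otimes c'^{(2)})\\
&=(J'J\otimes 1_{YY'})(c^{(2)}\otimes 1_{Y'})(1_Y\otimes c'^{(2)}).
\end{align*}
The last two factors compose to $b^{(2)}$, because $c_X$ and $c'_{X'}$
act on disjoint factors and can be exchanged.
\end{proof}

\subsection{Automatic naturality}

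\begin{lemma}\label{key}
Let $c,c'$ be crossings of the same type $J$ on objects $Y,Y'\in\D$.
Then for every morphism $f:Y\to Y'$ and every $X\in\C_\ad$,
\begin{equation}\label{nat}
c'_X(f\otimes 1_X)=(1_X\otimes f)c_X.
\end{equation}
In particular, if $U_\C=1$ then \eqref{nat} holds for all $X\in\C$.
\end{lemma}

\begin{proof}
For $X\in\C$ put
$$
f^X=c'_X(f\otimes 1_X)c_X^{-1}:\ XY\to XY'.
$$
This map is natural in $X$. If $X$ is simple, then \eqref{hom}, used in
both orders, gives $f^X=1_X\otimes T_Xf$ for an invertible linear
operator $T_X$ on $\Hom(Y,Y')$.

Let $X,X'$ be simple. Moving $f$ past $X$ and then past $X'$, we find
$$
c'^{(2)}_{X,X'}\,(f\otimes 1_{XX'})\,(c^{(2)}_{X,X'})^{-1}
=1_{XX'}\otimes T_{X'}T_Xf.
$$
The two crossings have the same type, so \eqref{type} gives
\begin{align*}
f^{XX'}
&=(J_{X,X'}\otimes 1_{Y'})(1_{XX'}\otimes T_{X'}T_Xf)(J_{X,X'}^{-1}\otimes 1_Y)\\
&=1_{XX'}\otimes T_{X'}T_Xf.
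\end{align*}
Restricting to a simple summand $Z\subset XX'$, we obtain
$T_Z=T_{X'}T_X$. By Lemma \ref{univ}, the map $X\mapsto T_X^{-1}$
factors through a homomorphism $U_\C\to GL(\Hom(Y,Y'))$. Hence $T_X=1$
for simple $X\in\C_\ad$. This is \eqref{nat} for such $X$, and the
general case follows by additivity.
\end{proof}

\begin{corollary}\label{homo}
If $U_\C=1$, then $\phi$ factors through a homomorphism
$U_\D\to\Aut_1(\C)$, which we also denote by $\phi$.
\end{corollary}

\begin{proof}
Let $Y,Y'$ be simple, with crossings of types $J,J'$. By
Lemma \ref{types}(ii), $YY'$ has a crossing $b$ of type $J'J$. Let $W$
be a simple summand of $YY'$, the image of an idempotent $e$.
Lemma \ref{key} gives $b_X(e\otimes 1_X)=(1_X\otimes e)b_X$, so $b$
restricts to a crossing of type $J'J$ on $W$. Therefore
$\phi(W)=[J'J]=\phi(Y)\phi(Y')$, and Lemma \ref{univ} applies.
\end{proof}

\subsection{Splitting theorems}

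\begin{theorem}\label{crit}
Let $\E=\C\bullet\D$ be a twisted Deligne product with $U_\C=1$. Then
$\E$ is ordinary if and only if the homomorphism
$\phi:U_\D\to\Aut_1(\C)$ is trivial.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is trivial. By Lemma \ref{types}(i), every simple
object of $\D$ has a half-braiding. Taking direct sums, so does every
$Y\in\D$. By Lemma \ref{key} with $f=1_Y$, this half-braiding is unique;
call it $\xi_{Y,X}$. It satisfies \eqref{hex1} by definition, and it is
natural in $Y$ by Lemma \ref{key}. By Lemma \ref{types}(ii), the right
side of \eqref{hex2} is a half-braiding on $YY'$, so uniqueness gives
\eqref{hex2}. Thus $\E$ is ordinary by Lemma \ref{commute}.

Conversely, if $\E$ is ordinary, then the evident half-braiding on
$\one\boxtimes Y$ in $\C\boxtimes\D$ is carried to a half-braiding on
$Y$. So $\phi(Y)=1$ for all simple $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maint}]
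Suppose that $U_\C=1$. If $U_\D=1$ or $\Aut_1(\C)=1$, then the source or
the target of $\phi$ is trivial, so $\E$ is ordinary by
Theorem \ref{crit}. In the remaining case $U_\D=\Aut_1(\D)=1$, apply
this to $\E=\D\bullet\C$ and compose with the flip
$\C\boxtimes\D\to\D\boxtimes\C$.
\end{proof}

\section{Appendix: the adjoint subcategories}

Lemma \ref{key} makes no assumption on $U_\C$. This leads to a
generalization of Theorem \ref{maint}(i) which we have not seen in the
literature. Since $YX\cong XY$, the sums of objects $XY$ with
$X\in\C_\ad$ and $Y\in\D_\ad$ form a tensor subcategory of $\E$. It is a
twisted Deligne product $\C_\ad\bullet\D_\ad$.

\begin{proposition}\label{adjoint}
For every twisted Deligne product $\C\bullet\D$, the subcategory
$\C_\ad\bullet\D_\ad$ is ordinary.
\end{proposition}

\begin{proof}
Let $c$ be a crossing of type $J$ on a simple object $Y$. Define
$c^*_X:Y^*X\to XY^*$ to be the mate of $c_X^{-1}$, that is,
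$$
c^*_X=(\ev_Y\otimes 1_{XY^*})(1_{Y^*}\otimes c_X^{-1}\otimes 1_{Y^*})
(1_{Y^*X}\otimes\coev_Y).
$$
For simple $X$ this is a nonzero map between simple objects, so $c^*$ is
a crossing on $Y^*$. By \eqref{type} and naturality,
$(c^{(2)}_{X,X'})^{-1}=(1_Y\otimes J_{X,X'})c_{XX'}^{-1}$. Taking mates
gives $(c^*)^{(2)}_{X,X'}=(J_{X,X'}\otimes 1_{Y^*})c^*_{XX'}$, so $c^*$
has type $J^{-1}$. By Lemma \ref{types}, it follows that
$Y_1\cdots Y_nY_n^*\cdots Y_1^*$ has a half-braiding for any simple
$Y_1,\dots,Y_n\in\D$.

A simple object of $\D_\ad$ occurs together with $\one$ in some product
$Y_1\cdots Y_n$, and hence occurs in $Y_1\cdots Y_nY_n^*\cdots Y_1^*$.
So for each $Y\in\D_\ad$ we can choose $W\in\D$ with a half-braiding $c$,
and maps $i:Y\to W$, $p:W\to Y$ with $pi=1_Y$. For $X\in\C_\ad$ set
$$
\xi_{Y,X}=(1_X\otimes p)\,c_X\,(i\otimes 1_X).
$$
By Lemma \ref{key} applied to the idempotent $ip$, this is the
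restriction of $c_X$ to $Y$. So it is invertible and satisfies
\eqref{hex1}. Let $(W',c',i',p')$ be such a choice for $Y'\in\D_\ad$,
and let $f:Y\to Y'$. Lemma \ref{key} applied to $i'fp$ gives
$\xi_{Y',X}(f\otimes 1_X)=(1_X\otimes f)\xi_{Y,X}$. Thus $\xi$ is
natural in $Y$ and, taking $f=1_Y$, independent of the choices.
Computing $\xi_{YY',X}$ from $WW'$, with the half-braiding of
Lemma \ref{types}(ii) and the maps $i\otimes i'$, $p\otimes p'$, gives
\eqref{hex2}. Now apply Lemma \ref{commute} to $\C_\ad\bullet\D_\ad$.
\end{proof}

\end{document}
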